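\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{{\bf k}}
\newcommand{\pp}{{\bf p}}
\newcommand{\qq}{{\bf q}}
\newcommand{\ao}{a_{\bf 0}}
\newcommand{\no}{n_{\bf 0}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\dz}{\int d^2\!z\,}

\begin{document}
\title{A Short Proof of the Exactness of $c$-Number Substitutions for Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieb, Seiringer and Yngvason proved that replacing the zero-mode operator
$\ao$ of a Bose gas by a number $z$ leaves the limiting pressure unchanged,
and that in a gauge-breaking field the best $z$ gives the condensate
density. We give a simpler proof, under the same hypotheses and with error
bounds of the same order. Both statements follow from one consequence of
Jensen's inequality: if $z$ is drawn from its distribution in the true Gibbs
state, the pressure lost by the substitution is on average $O(\ln V/V)$ in a
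box of volume $V$.
\end{abstract}

\maketitle

Bogoliubov's theory of the Bose gas \cite{bog} begins by treating the
annihilation operator $\ao$ of the zero-momentum mode as a complex number
$z$, which is then chosen to maximize the pressure. This raises two
questions. Is the maximum equal to the true pressure? Does the maximizer
describe the true condensate?

Ginibre \cite{gin} answered the first question for superstable interactions.
Lieb, Seiringer and Yngvason \cite{lsy,lsy2} answered both in general. Their
treatment of the pressure, by the Berezin-Lieb inequality \cite{ber,lieb},
is short, but the condensate takes several more steps. They apply a
two-variable form of Griffiths' large deviation lemma \cite{grif} to an
auxiliary ensemble. To return to the true state they perturb the Hamiltonian
by a test operator, estimate its symbols, compare the pressures again, and
differentiate. S\"ut\H o's independent proof \cite{suto} concerns
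superstable interactions and almost all parameter values. It takes Ginibre's
theorem as input, for a larger family of Hamiltonians in which the zero mode
has its own chemical potential.

Our observation is that the second question needs no separate machinery if
one bounds the \emph{average} loss of pressure in the true state, instead of
the smallest loss. We recover the three results of \cite{lsy} as follows.

1.) The loss is nonnegative for every $z$ and its average is small. Hence
it is small for \emph{some} $z$, and the substitution gives the right
pressure.

2.) The same computation applies to $o(V)$ modes substituted together.

3.) For the same reason the loss is small for \emph{most} $z$. Each such $z$
gives an approximate supporting line to the pressure as a function of the
gauge-breaking field. Where the pressure is differentiable there is only one
supporting line, so the typical $z$ and the maximizing $z$ agree.

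No large deviation lemma, auxiliary ensemble or further perturbation enters
the proof of item 3. The upper-symbol pressure $p''$ of \cite{lsy} appears
below only so that the statements about it are covered too.

The tools are not new, although we prove all the estimates we use.
Inequality (\ref{lower}) is Ginibre's. Inequality (\ref{key}) is a weighted
variant of the Berezin-Lieb upper bound. It is closely related to an entropy
inequality of Deuchert and Seiringer \cite{ds}, which Deuchert, Nam and
Napi\'orkowski \cite{dnn} applied to symmetry breaking in the mean-field
gas. We derive it by the computation used for the quantum Jarzynski equality
\cite{jar}. The maximizer was already located through slopes of the pressure
in \cite{lsy,suto}. What we add is the choice of weight that yields
(\ref{mean}), and the use of (\ref{mean}) to treat the true state and the
maximizer together.

Consider bosons in a periodic box of volume $V$. With the chemical potential
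$\mu$ and the gauge-breaking field $\lambda$ included, the Hamiltonian is
\begin{multline}\label{ham}
H=\sum_\kk (k^2-\mu)\,n_\kk+\sqrt V(\lambda \ao+\lambda^*\ao^*)\\
+\frac1{2V}\sum_{\kk,\pp,\qq}\nu(\pp)\,
a^*_{\kk+\pp}a^*_{\qq-\pp}a^{\phantom*}_\kk a^{\phantom*}_\qq ,
\end{multline}
where $n_\kk=a_\kk^*a_\kk^{\phantom*}$ and $\nu$ is real and even. Write
$N=\sum_\kk n_\kk$ and $\Xi=\Tr e^{-\beta H}=e^{\beta Vp_V(\mu,\lambda)}$,
and let $\langle\,\cdot\,\rangle$ be the Gibbs expectation. The hypotheses
are those of \cite{lsy}: $|\nu|\le\varphi<\infty$, and $p_V(\mu,\lambda)$
has a finite limit $p(\mu,\lambda)$ as $V\to\infty$ for $\mu$ below some
$\mu_{\rm c}\le\infty$.

The pressure is convex in $\mu$ and $\lambda$, and by gauge symmetry it
depends on $\lambda$ only through $|\lambda|$. Fix $\lambda\ge0$ and
$\mu<\mu+\delta<\mu_{\rm c}$. There is a constant $R$ such that, for large
$V$,
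\begin{equation}\label{dens}
p_V(\mu+\delta,\lambda)-p_V(\mu,\lambda)\le\delta R .
\end{equation}
Convexity then gives $\langle N\rangle\le RV$.

Replacing $\ao,\ao^*$ by $z,z^*$ in (\ref{ham}) gives an operator $H'(z)$ on
the Fock space of the other modes. Set $Z(z)=\Tr e^{-\beta H'(z)}$ and
\begin{equation*}
e^{\beta Vp'_V}=\Xi'=\dz Z(z),\qquad
e^{\beta Vp_V^{\max}}=\sup_z Z(z),
\end{equation*}
where $d^2\!z$ is Lebesgue measure divided by $\pi$. If every $\ao$ is
commuted to the left of every $\ao^*$ before the replacement, one gets a
slightly different operator $H''(z)$, and from it $Z''$, $\Xi''$ and
$p''_V$.

The first result is that \emph{all these pressures have the same limit. More
precisely, for large $V$,}
\begin{gather}
p_V-B/V\le p'_V\le p_V\le p''_V\le p_V+B/V,\label{res1}\\
p_V-\epsilon_V\le p_V^{\max}\le p_V,\label{res2}
\end{gather}
\emph{where $B=|\mu|+\varphi(2R+1/V)$ and}
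\begin{equation*}
\epsilon_V=\frac BV+\frac{R+1/V+\ln V}{\beta V}.
\end{equation*}

For the proof let $\Pi(z)$ be the projection onto the coherent state
$|z\rangle=e^{-|z|^2/2+z\ao^*}|0\rangle$ of the zero mode. From
$\ao|z\rangle=z|z\rangle$ and $\dz\Pi(z)=1$ we get
$\langle z|H|z\rangle=H'(z)$ and $\dz z^rz^{*s}\Pi(z)=\ao^r\ao^{*s}$. Thus
$W(z)=\langle\Pi(z)\rangle\le1$ is a probability density, with
\begin{equation}\label{mom}
\dz Wz=\langle\ao\rangle,\qquad \dz W|z|^2=\langle\no\rangle+1 .
\end{equation}
This is the distribution of $z$ in the true state. Moreover, since
$\ao\ao^*=\no+1$ and $\ao^2\ao^{*2}=\ao^{*2}\ao^2+4\no+2$,
\begin{gather}
\dz\Pi(z)\otimes H'(z)=H+D,\label{reorder}\\
D=-\mu+\frac1V\Big[\nu({\bf 0})
+\sum_\kk\big(\nu({\bf 0})+\nu(\kk)\big)n_\kk\Big].\nonumber
\end{gather}
Here $|D|\le|\mu|+\varphi(2N+1)/V$, so $\langle D\rangle\le B$.

Take orthonormal eigenbases $\Phi_j$ of $H$ and $\psi_l(z)$ of $H'(z)$, with
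eigenvalues $E_j$ and $e_l(z)$, and put
\begin{equation*}
c_{jl}(z)=|\langle z\otimes\psi_l(z)|\Phi_j\rangle|^2 .
\end{equation*}
Expanding $z\otimes\psi_l(z)$ in the first basis gives
\begin{equation}\label{rows}
\sum_jc_{jl}=1,\qquad \sum_jc_{jl}E_j=e_l .
\end{equation}
Expanding the partial inner product $\langle z|\Phi_j\rangle$ in the second,
and using (\ref{reorder}), gives
\begin{equation}\label{cols}
\dz\sum_lc_{jl}=1,\quad\ \dz\sum_lc_{jl}e_l\le E_j+D_j,
\end{equation}
with $D_j=\langle\Phi_j|D|\Phi_j\rangle$.

(As to domains, the Hamiltonians are defined by closing their forms on
finite combinations of occupation number vectors. For such a vector $\psi$
the series for $z\otimes\psi$ converges in form norm, so the form of $H'(z)$
is a restriction of that of $H$. This justifies (\ref{rows}) and, by
min-max, shows that $H'(z)$ has discrete spectrum bounded below by
$\min_jE_j$. On finite combinations (\ref{reorder}) is an algebraic
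identity. Since $H-\delta N$ is bounded below, $D$ is form bounded by $H$.
So the identity passes to $\Phi_j$, as the inequality in (\ref{cols}), by
Fatou's lemma and lower semicontinuity of closed forms.)

Jensen's inequality and (\ref{rows}) give
$e^{-\beta e_l}\le\sum_jc_{jl}e^{-\beta E_j}$. Summing over $l$,
\begin{equation}\label{lower}
Z(z)\le\Xi\,W(z)\le\Xi .
\end{equation}
Hence $p'_V\le p_V$ and $p_V^{\max}\le p_V$. This holds for all
$\mu<\mu_{\rm c}$ and all complex $\lambda$.

In the other direction, every real measurable function
$f(z)\ge-{\rm const}\,(1+|z|^2)$ satisfies
\begin{equation}\label{key}
\dz Wf\le\beta\langle D\rangle+\ln\dz\frac Z\Xi\,e^{f}.
\end{equation}
Indeed, by (\ref{cols}), $\Xi^{-1}e^{-\beta E_j}c_{jl}(z)$ is a probability
distribution for $(l,z,j)$, and its $z$-marginal is $W$. Consider
\begin{equation*}
X=f(z)+\beta E_j-\beta e_l(z).
\end{equation*}
Average over $l$, $z$ and $j$, in this order, so that
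$\langle N\rangle<\infty$ suffices for the mean to be defined. By
(\ref{cols}), the mean of $X$ is at least $\dz Wf-\beta\langle D\rangle$. In
the mean of $e^X$ the factor $e^{\beta E_j}$ cancels the Boltzmann factor,
the sum over $j$ equals one by (\ref{rows}), and $\dz e^fZ/\Xi$ remains.
Jensen's inequality now gives (\ref{key}).

The choice $f=0$ yields $p_V-p'_V\le B/V$. Next define the loss of pressure
at $z$,
\begin{equation*}
\Delta(z)=\frac1{\beta V}\ln\frac{\Xi}{Z(z)}\ \ge0,
\end{equation*}
and choose $f=\beta V\Delta-|z|^2/V$. The unknown function $Z$ cancels on
the right side of (\ref{key}), leaving $\dz e^{-|z|^2/V}=V$. With
(\ref{mom}) we obtain the main estimate,
\begin{equation}\label{mean}
\dz W(z)\,\Delta(z)\le\epsilon_V .
\end{equation}
In particular $\inf_z\Delta\le\epsilon_V$, which completes (\ref{res2}).

It remains to account for $p''_V$. The difference $H'(z)-H''(z)$ is $D$ with
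$\no$ replaced by $|z|^2-1$. Displaying the chemical potential, we therefore
have
\begin{equation}\label{shift}
H''_\mu(z)\ge H'_{\mu+2\varphi/V}(z)-|\mu|-\varphi/V .
\end{equation}
Once $2\varphi/V\le\delta$, this gives $p''_V\le p_V+B/V$ by (\ref{lower}),
(\ref{dens}) and convexity. Also, $H''$ satisfies (\ref{reorder}) with
$D=0$. The proof of (\ref{key}) did not use the second identity in
(\ref{rows}), so it applies to $H''$, and $f=0$ gives $p_V\le p''_V$. This
completes (\ref{res1}).

The second result concerns a set $M$ of $m$ momenta, all substituted at
once. Now $z\in\mathbb C^m$, and $|z\rangle$ is a product of coherent
states. Normal ordering the left side of (\ref{reorder}) produces single and
double contractions of modes in $M$, whose sum is
\begin{multline*}
D=\sum_{\qq\in M}(q^2-\mu)\\
+\frac1V\sum_{\qq\in M}\sum_\kk\big(\nu({\bf 0})+\nu(\kk-\qq)\big)
\big(n_\kk+\tfrac12 1_{\kk\in M}\big).
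\end{multline*}
The proofs of (\ref{lower}) and (\ref{key}) are unchanged, and the shift of
$\mu$ in (\ref{shift}) becomes $2m\varphi/V$. For (\ref{mean}) take
$f=\beta V\Delta-m|z|^2/V$. The Gaussian integral is then $(V/m)^m$, and the
$W$-mean of $|z|^2$ is at most $RV+m$. Thus, \emph{for
$2m\varphi/V\le\delta$, the bounds (\ref{res1}) and (\ref{res2}) hold with}
\begin{gather*}
B=\sum_{\qq\in M}q^2+m|\mu|+m\varphi\Big(2R+\frac mV\Big),\\
\epsilon_V=\frac BV+\frac m{\beta V}\Big(R+\frac mV+\ln\frac Vm\Big).
\end{gather*}
The errors vanish in the limit if $m$ and $\sum_{\qq\in M}q^2$ are $o(V)$.
The second condition follows from the first when the momenta stay bounded.
It is tacit in \cite{lsy} and cannot be dropped, because
$p''_V-p'_V=V^{-1}\sum_{\qq\in M}(q^2-\mu)$ for the ideal gas. A detailed
many-mode treatment by the method of \cite{lsy} is in \cite{jz}.

Plane waves entered only in the evaluation of $D$. For a normalized finite
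combination $\sum_\kk g_\kk a_\kk$ in place of $\ao$, the direct and
exchange contractions are one-body operators of norm at most
$\varphi(\sum|g_\kk|)^2/V$. The one-mode bounds then hold with
$\varphi(\sum|g_\kk|)^2$ for $\varphi$ and with $\sum k^2|g_\kk|^2$ added to
$B$.

For the third result we return to the single mode $\ao$ and suppress $\mu$
in the pressures. Put $\zeta=z/\sqrt V$. Let $2r_-$ and $2r_+$ be the left
and right derivatives at $\lambda$ of the even convex function $p$, and
define $K\subset\mathbb C$ by
\begin{equation*}
K=\begin{cases}[-r_+,-r_-]&\text{if }\lambda>0,\\
\{\zeta:|\zeta|\le r_+\}&\text{if }\lambda=0.\end{cases}
\end{equation*}
Let $z_{\max}$ maximize $Z$. (Any points with $\Delta\to0$ will do as well.)
We claim that, \emph{for every $\lambda\ge0$, as $V\to\infty$,}
\begin{gather}
{\rm dist}\big(z_{\max}/\sqrt V,K\big)\to0,\label{res3}\\
\dz W(z)\,{\rm dist}(\zeta,K)^2\to0.\label{res4}
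\end{gather}
\emph{Wherever $p$ is differentiable, $K$ is a single point $-r$. The law of
$\zeta$ then tends to the point mass at $-r$, and by (\ref{mom})}
\begin{equation}\label{res5}
\lim\frac{\langle\no\rangle}V=\lim\frac{|\langle\ao\rangle|^2}V
=\lim\frac{|z_{\max}|^2}V=r^2 .
\end{equation}

To prove the claim, use $Z\le\Xi$ at other values of the parameters. Raising
$\mu$ by $\delta$ lowers $H'(z)$ by at least $\delta|z|^2$, so by
(\ref{dens})
\begin{equation}\label{tiltmu}
|\zeta|^2\le R+\Delta(z)/\delta .
\end{equation}
Changing $\lambda$ to $\lambda'$ adds the number
$2V{\rm Re}\,[(\lambda'-\lambda)\zeta]$ to $H'(z)$. Given $t\ge0$, choose
$\lambda'$ with $|\lambda'|=t$ and $\lambda'\zeta=-t|\zeta|$. Then
\begin{equation}\label{tiltla}
2t|\zeta|+2\lambda\,{\rm Re}\,\zeta\le p_V(t)-p_V(\lambda)+\Delta(z).
\end{equation}

Take any sequence of volumes $V\to\infty$ and points $z$ with
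$\Delta(z)\to0$. The rescaled points are bounded, by (\ref{tiltmu}). Let
$\zeta$ be a limit point. Putting $t=\lambda$ in (\ref{tiltla}) forces
$\lambda\,{\rm Re}\,\zeta=-\lambda|\zeta|$. For general $t\ge0$ it then
gives
\begin{equation*}
p(t)\ge p(\lambda)+2|\zeta|(t-\lambda).
\end{equation*}
This is the supporting line announced in item 3. Letting
$t\downarrow\lambda$, and also $t\uparrow\lambda$ if $\lambda>0$, we find
$\zeta\in K$. In particular (\ref{res3}) holds.

Since the sequence was arbitrary, for each $\eta>0$ there is a $c>0$ such
that, for large $V$, $\Delta(z)\ge c$ wherever
${\rm dist}(\zeta,K)\ge\eta$. At such points (\ref{tiltmu}) gives
${\rm dist}(\zeta,K)^2\le2r_+^2+2R+2\Delta/\delta\le C_\eta\Delta$, with
$C_\eta$ independent of $V$. So for all $z$,
\begin{equation*}
{\rm dist}(\zeta,K)^2\le\eta^2+C_\eta\Delta(z).
\end{equation*}
By (\ref{mean}), the integral in (\ref{res4}) is at most
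$\eta^2+C_\eta\epsilon_V$. Letting $V\to\infty$ and then $\eta\to0$ proves
the claim.

The remaining assertions of \cite{lsy} about the condensate are corollaries.
For $\lambda>0$, (\ref{res4}) places all limit points of
$\langle\no\rangle/V$ and $|\langle\ao\rangle|^2/V$ in $[r_-^2,r_+^2]$. For
$\lambda=0$ it places them in $[0,r_+^2]$. By convexity,
$r_+(\lambda_1)\le r_-(\lambda_2)$ for $\lambda_1<\lambda_2$, and
$r_\pm(\lambda)\to r_+(0)$ as $\lambda\downarrow0$. Hence the limiting
condensate density is nondecreasing in $\lambda\ge0$, and
\begin{equation}
\limsup_{V\to\infty}\frac{\langle\no\rangle_{\lambda=0}}V\le r_+(0)^2
=\lim_{\lambda\downarrow0}\lim_{V\to\infty}
\frac{|\langle\ao\rangle_\lambda|^2}V .
\end{equation}
At the countably many kinks of $p$, the inner limit may be read as any limit
point. Thus condensation implies spontaneous breaking of the gauge symmetry.

The law of the observable $\no/V$ has the same limit points as that of
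$|\zeta|^2$, so it is a point mass in the limit wherever $p$ is
differentiable. Indeed, given $\no=n$, the variable $s=|z|^2$ has density
$e^{-s}s^n/n!$, whose mean and variance are $n+1$. The mean square of
$(s-n-1)/V$ is therefore at most $(RV+1)/V^2$.

The weights of the substituted ensembles also satisfy (\ref{res4}). For
$Z/\Xi'$ this follows from $Z/\Xi'\le e^{\beta B}W$. By (\ref{shift}),
$Z''/\Xi''$ obeys the same bound with $W$ taken at $\mu+2\varphi/V$. The
proof of (\ref{res4}) applies to this shifted $W$, with $\delta/2$ and $2R$
in place of $\delta$ and $R$, because the shift changes each $p_V(t)$ by
only $O(1/V)$.

Finally, the argument covers zero temperature. Let $\langle\,\cdot\,\rangle$
be any ground state, let $E_0$ and $e_0(z)$ be the lowest energies of $H$
and $H'(z)$, and make the same hypothesis on $p_V=-E_0/V$. With
$\Delta(z)=(e_0(z)-E_0)/V$, (\ref{rows}) gives $\Delta\ge0$ and (\ref{cols})
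gives (\ref{mean}) with $\epsilon_V=B/V$. Hence
$E_0\le\inf_ze_0(z)\le E_0+B$, and (\ref{res3})--(\ref{res5}) follow as
before.

\end{document}
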